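\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\QCMA}{\mathrm{QCMA}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\StoqMA}{\mathrm{StoqMA}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\QV}{\mathcal{QV}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CDAG}{C\text{-}\mathrm{DAG}}
\newcommand{\NPDAG}{\NP\text{-}\mathrm{DAG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\cov}{cov}

\title{Logarithmically many NP or QMA queries suffice\\ for query graphs of logarithmic pathwidth}
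\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many oracle queries are needed to evaluate a directed acyclic graph of dependent queries to a verification class $C\in\{\NP,\MA,\QCMA,\QMA,\QMA(2),\NEXP,\QMA_{\exp}\}$. Gharibian and Rudolph [ITCS 2022] showed that an $n$-node query graph of separator number $s$ can be evaluated in time $2^{O(s\log n)}$ with $O(s\log n)$ queries. They asked whether their result extends to logarithmic pathwidth, and whether the factor $\log n$ can be removed from the exponent of the running time.

We answer both questions affirmatively for all of these classes. First, a query graph of pathwidth $w$ can be evaluated in time $2^{O(w)}\poly(n)$ with $O(w+\log n)$ queries. This contains the earlier theorem, and shows that the case of logarithmic pathwidth is $\p^{C[\log]}$-complete. Second, a query graph of separator number $s$ can be evaluated in time $2^{O(s)}\poly(n)$ with $O(s\log n)$ queries. Finally, the latter query bound is tight for NP: for $s=O(\log n)$, the problem is $\p^{\NP[s\log n]}$-complete.
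\end{abstract}

\section{Introduction}

The class $\p^{\NP}$ allows a polynomial-time machine to ask polynomially many NP queries, each chosen in light of the earlier answers. Its subclass $\p^{\NP[\log]}$ allows only logarithmically many. The two are believed to differ, but a computation with many queries can often be rewritten to use few. The basic example is a computation whose queries do not depend on one another: Hemachandra~\cite{Hem89} and Buss and Hay~\cite{BH91} proved that $\p^{\Vert\NP}=\p^{\NP[\log]}$. It is natural to ask how much dependence such a rewriting can tolerate.

\paragraph{Query graphs.} Gottlob~\cite{Got95} made this question precise by drawing the queries as the nodes of a directed acyclic graph (DAG), with an edge $(u,v)$ when query $v$ reads the answer to query $u$. Evaluating such a \emph{query graph} is $\p^{\NP}$-complete in general. He showed that it is in $\p^{\NP[\log]}$ when the graph is a tree.

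\paragraph{Quantum oracles and separators.} The same question arises for Quantum Merlin-Arthur (QMA). There, $\p^{\QMA[\log]}$ captures the problem APX-SIM of estimating local observables on ground states~\cite{Amb14,GY19}, and it equals $\p^{\Vert\QMA}$~\cite{GPY20}. Gharibian and Rudolph~\cite{GR22} treated the classical and quantum cases together. For every class $C$ in
\[
\QV:=\{\NP,\MA,\QCMA,\QMA,\QMA(2),\NEXP,\QMA_{\exp}\},
\]
their main theorem evaluates an $n$-node graph of $C$-queries (a \emph{$C$-DAG}) of separator number $s$ with
\begin{equation}\label{eq:GR}
\text{time }2^{O(s\log n)}\qquad\text{and}\qquad O(s\log n)\text{ queries to a $C$-oracle.}
\end{equation}
To our knowledge, this has remained the best bound. It gives polynomial time only for constant $s$.

\paragraph{Two questions and this paper.} The first two open questions of \cite[Section 1.4]{GR22} ask whether the theorem extends to graphs of logarithmic \emph{pathwidth}, and whether the time in \eqref{eq:GR} can be made singly exponential in $s$. We settle both for all $C\in\QV$.

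\subsection{Our results}

Write $\CDAG^{\mathrm{pw}}_w$ for the problem of evaluating $C$-DAGs of pathwidth $O(w(n))$, and $\CDAG_s$ for the same problem with separator number $O(s(n))$. Formal definitions are in Section~\ref{sec:prelim}. All parameter functions are at least $1$, polynomially bounded, and computable in time $\poly(n)$.

\paragraph{1. Pathwidth.} Our main result is the following.

\begin{theorem}\label{thm:pw}
For every $C\in\QV$ and every $w$,
\[
\CDAG^{\mathrm{pw}}_w\in\DTIME\bigl(2^{O(w(n))}\poly(n)\bigr)^{C[w(n)+\log n]}.
\]
\end{theorem}

\noindent A graph of separator number $s$ has pathwidth $O(s\log n)$, so Theorem~\ref{thm:pw} implies \eqref{eq:GR}. It is stronger whenever the pathwidth is $o(s\log n)$ and $s$ is unbounded. The case of most interest is the next one, for which \eqref{eq:GR} gives time $n^{O(\log n)}$ and $O(\log^2 n)$ queries.

\begin{corollary}\label{cor:log}
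For every $C\in\QV$, $\CDAG^{\mathrm{pw}}_{\log}$ is $\p^{C[\log]}$-complete.
\end{corollary}

\noindent In particular, QMA query graphs of logarithmic pathwidth reduce to APX-SIM in polynomial time. The algorithm needs only the bound $w$, and never computes a path decomposition.

\paragraph{2. Separator number.} For the original parameter, we keep the number of queries in \eqref{eq:GR} and reduce the time.

\begin{theorem}\label{thm:sep}
For every $C\in\QV$ and every $s$,
\[
\CDAG_s\in\DTIME\bigl(2^{O(s(n))}\poly(n)\bigr)^{C[s(n)\log n]}.
\]
\end{theorem}

\noindent Thus polynomial time extends from constant to logarithmic separator number. The same tools give a bound in terms of depth.

\begin{theorem}\label{thm:depth}
For every $C\in\QV$, $C$-DAGs of depth $O(d(n))$ can be evaluated in $\p^{C[d(n)\log n]}$.
\end{theorem}

\noindent For $\MA$, $\QCMA$, $\QMA$ and $\QMA(2)$, the corresponding bound of \cite{GR22} takes time $2^{O(d\log n)}$.

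\paragraph{3. Tightness.} One might hope to replace pathwidth by separator number in Theorem~\ref{thm:pw}. This would collapse the bounded query hierarchy.

\begin{theorem}\label{thm:hard}
For nondecreasing $s$, $\NPDAG_s$ is $\p^{\NP[s(n)\log n]}$-hard. If $s(n)=O(\log n)$, it is $\p^{\NP[s(n)\log n]}$-complete.
\end{theorem}

\noindent Hence, for NP, logarithmic pathwidth characterizes $\p^{\NP[\log]}$, while logarithmic separator number characterizes $\p^{\NP[\log^2]}$.

\subsection{Techniques}

\paragraph{1. Counting revisions.} The proofs in \cite{Got95,GR22} transform the graph and then assign weights to its nodes. We instead count mind changes. Begin by assuming that every query has answer $0$, and evaluate the graph. Pick a query that was asked, revise its answer to $1$ for good, evaluate again, and repeat. Among such \emph{revision sequences} that revise only yes-instances, a longest one ends in the true evaluation. If all revision sequences are shorter than $M$, its length can be found by binary search with $O(\log M)$ queries. For promise classes, we lower the acceptance threshold as the guessed length grows. The search then ends at a threshold where the outcome is unique, which allows several such simulations to be composed.

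\paragraph{2. Revisions and pathwidth.} The main work is to prove $M=2^{O(w)}\poly(n)$. Represent the nodes by intervals, at most $w$ of which contain any point. Divide a revision sequence into windows of time, and call a node \emph{hot} if its current query is revised within the current window. The input of a hot node identifies the window. When we merge windows, the information that tells the old windows apart must therefore either enter the node's interval through its two ends, or be produced by hot nodes inside it.

Each end can carry $w$ bits. Paying for them at every level of nesting would give only $2^{O(w^2)}\poly(n)$. To avoid this, we measure separately the information flowing rightward and leftward past each point, and choose a hot node for which a potential involving these flows is maximal. Unless much more information enters its interval than passes through it, we find three disjoint hot intervals inside. Maximality then shows that the middle one again has little such excess, and we descend into it. The total cost of the descent is bounded by the range of the potential, which is $O(w+\log n)$.

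\paragraph{3. Separator number.} We tabulate partial evaluations along a tree decomposition of logarithmic depth. The levels are processed in phases of about $(\log n)/s$ levels, so that each phase admits only $2^{O(s)}\poly(n)$ revisions.

\subsection{Related Work}

\paragraph{Bounded queries.} Binary search on the number of mind changes is a classical technique; see Beigel~\cite{Bei91}. For NP oracles, the exchange of rounds of parallel queries for adaptive queries is also known~\cite{CS92,Got95}, and was used recently by Ren and Williams~\cite{RW26}. Subdividing a promise gap to avoid borderline queries is a familiar device, which appears for example in work of Miloschewsky, Podder and Rudolph on promise oracles~\cite{MPR26}. Lemma~\ref{lem:sim} combines these ideas. Schnoebelen~\cite{Sch03} obtained a $\p^{\NP[\log^2]}$-complete problem from trees of blocks of SAT queries, and our proof of Theorem~\ref{thm:hard} is a tree unfolding in the same spirit.

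\paragraph{First-Fit coloring.} The proof of Theorem~\ref{thm:pw} was guided by an analogy. A query that reads all earlier answers resembles a vertex to which First-Fit gives a high color, since such a vertex must see every lower color. First-Fit uses $O(w)$ colors on interval graphs of clique number $w$, by Kierstead~\cite{Kie88} (see also \cite{PRV11}), and on graphs of pathwidth $w$, by Dujmovi\'c, Joret and Wood~\cite{DJW12}. Our count of the intervals covering a given interval is borrowed from that line of work, as are the binomial trees in Theorem~\ref{thm:hard}. The coloring theorems do not apply directly, because nodes can relay and mix answers, and because the set of hot nodes varies with time. Our measure of flow is a min-entropy variant of the causal conditioning behind directed information~\cite{Mas90}.

\subsection{Open questions}

Our simulation relies on error reduction, so we do not improve the bounds of \cite{GR22} for $\StoqMA$. Can this be done? Does Theorem~\ref{thm:hard} hold for $\QMA$? Our reduction duplicates queries, and copies of an invalid query may receive different answers. Finally, the constants in Section~\ref{sec:pw} are large, and it would be interesting to know the true ones.

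\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Logarithms are to base $2$, and $n\ge2$. A superscript $C[f]$ allows $O(f(n))$ queries to a complete promise problem for $C$. The algorithm must be correct however the oracle answers queries outside the promise.

\subsection{Complexity classes and query graphs}

We use the standard definitions of the classes in $\QV$; see \cite[Section 2]{GR22}. For $\MA$, $\QCMA$, $\QMA$, $\QMA(2)$ and $\QMA_{\exp}$, an inverse polynomial gap between completeness and soundness can be amplified to exponentially small error. For $\QMA(2)$ this is a theorem of Harrow and Montanaro~\cite{HM13}.

\begin{definition}[$C$-DAG \cite{Got95,GR22}]
A $C$-DAG is an $n$-node DAG $G$ with a unique sink, together with a $\poly(n)$-size description of a $C$-verifier for each node. The input of the verifier at $v$ consists of one bit from each parent of $v$. A \emph{query} is a pair $q=(v,z)$ of a node and an input for it. Its \emph{value} $\val(q)$ is the maximum acceptance probability over the proofs allowed in $C$. (For $\NP$ and $\NEXP$ it is $0$ or $1$.)

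For a set $Y$ of queries, the procedure $\textsc{Evaluate}^Y$ visits the nodes in topological order. At $v$ it forms the input $z$ from the bits of the parents, asks $(v,z)$, and gives $v$ the bit $1$ if and only if $(v,z)\in Y$. The set $Y$ is \emph{valid} if it contains every query of value at least $2/3$ and none of value at most $1/3$. We are promised that the sink receives the same bit for all valid $Y$, and must output that bit.
\end{definition}

\subsection{Graph theory}

Width parameters refer to the underlying undirected graph. A \emph{tree decomposition} is a tree of sets of nodes, called bags, such that the ends of each edge share a bag and the bags containing any node form a nonempty subtree. Its width is the largest bag size minus one. \emph{Treewidth} is the least width of a tree decomposition, and \emph{pathwidth} is the least width of one whose tree is a path. The \emph{depth} of a DAG is the length of its longest directed path.

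The \emph{separator number}~\cite{Gru12} is the least $s$ such that every induced subgraph, say on $m$ nodes, has a set $X$ of at most $s$ nodes whose removal leaves components of size at most $\lceil(m-|X|)/2\rceil$. It is at most the treewidth~\cite{Gru12}. Removing such sets recursively gives a tree of depth $O(\log n)$. The unions along its branches, listed from left to right, form a path decomposition of width $O(s\log n)$.

\begin{lemma}\label{lem:decomp}
Given a graph of separator number at most $s$, where $s\ge1$, one can compute in time $2^{O(s)}\poly(n)$ a rooted binary tree decomposition of width $O(s)$ and depth $O(\log n)$.
\end{lemma}
\begin{proof}
Group the components left by a separator into two sides. This shows that every $m$-node subgraph has a separation of order at most $s$ with at most $2m/3$ nodes strictly on each side. Dvo\v{r}\'ak and Norin~\cite{DN19} proved that such graphs have treewidth at most $15s$. For treewidth $k$, a decomposition of width at most $2k+1$ can be found in time $2^{O(k)}n$~\cite{Kor21}. A decomposition of width $k'$ can be turned in polynomial time into a binary one of width $O(k')$ and depth $O(\log n)$~\cite{BH98}.
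\end{proof}

\section{Revision sequences and oracle queries}\label{sec:sim}

Let $A$ be a deterministic algorithm, with a fixed input, that asks queries of a $C$-DAG. We write $A^Y$ for the run in which exactly the queries in $Y$ are answered $1$.

\begin{definition}[Revision sequence]
A \emph{revision sequence} for $A$ is a sequence of distinct queries $q_1,\dots,q_m$ such that each $q_t$ is asked in the run $A^{\{q_1,\dots,q_{t-1}\}}$. Its \emph{final run} is $A^{\{q_1,\dots,q_m\}}$.
\end{definition}

\noindent The definition does not involve the values of the queries. The next lemma is the only place where we use an oracle.

\begin{lemma}[Simulation Lemma]\label{lem:sim}
Let $C\in\QV$ and $M\ge2$. Consider a computation with phases $A_1,\dots,A_r$, where $A_1$ reads a $C$-DAG, each later phase reads the output of the previous one, and $A_r$ outputs a bit. Suppose that:
\begin{enumerate}[label=(\roman*),noitemsep]
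\item whatever answers are given, each phase runs in time $T$ and has no revision sequence of length $M$;
\item the output is the same bit $b$ whenever each phase $A_i$ is answered according to some valid set $Y_i$.
\end{enumerate}
Then $b$ can be computed in time $\poly(n,r,T,M)$ with $O(r\log M)$ queries to a $C$-oracle.
\end{lemma}
\begin{proof}
For $0\le j\le2M$, let $\theta_j:=2/3-j/(12M)$ and $Z_j:=\{q:\val(q)\ge\theta_j\}$. These sets are valid and increase with $j$.

\emph{One phase.} Fix a phase $A$ and its input. Let $\Phi_j$ be the maximum length of a revision sequence contained in $Z_j$. Then $\Phi_0\le\dots\le\Phi_{2M}<M$. For $0<k<M$, consider the promise question
\begin{equation}\label{eq:question}
\text{YES if }\Phi_{2k}\ge k,\qquad\text{NO if }\Phi_{2k+1}<k.
\end{equation}
Even outside the promise, the answer $1$ implies $\Phi_{2k+1}\ge k$, and the answer $0$ implies $\Phi_{2k}<k$. The first inequality holds for $k=0$ and the second for $k=M$. Binary search therefore finds, with $O(\log M)$ questions, a $k$ with $\Phi_{2k+1}\ge k$ and $\Phi_{2k+2}<k+1$. So $\Phi_{2k+1}=\Phi_{2k+2}=k$, and we have the following.
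\begin{enumerate}[label=(\alph*),noitemsep]
\item Some revision sequence of length $k$ is contained in $Z_{2k+1}$.
\item Every revision sequence of length $k$ contained in $Z_{2k+2}$ has final run $A^{Z_{2k+2}}$.
\end{enumerate}
For (b), note that such a sequence cannot be extended within $Z_{2k+2}$. Hence every query answered $0$ in its final run lies outside $Z_{2k+2}$, while every query answered $1$ lies inside.

\emph{Several phases.} Suppose we have found numbers $k_1,\dots,k_{i-1}$ for the first $i-1$ phases. Answering phase $j$ by $Z_{2k_j+2}$, for each $j<i$, determines an input for $A_i$. We pose \eqref{eq:question} for this input without computing it. The prover sends revision sequences of lengths $k_1,\dots,k_{i-1},k$ for the first $i$ phases. The verifier checks deterministically that each is a revision sequence, on the input produced by the final run of the preceding one. For each entry $q$ of the $j$th sequence, $j<i$, it must then distinguish $\val(q)\ge\theta_{2k_j+1}$ from $\val(q)<\theta_{2k_j+2}$. For the last sequence, the two thresholds are $\theta_{2k}$ and $\theta_{2k+1}$.

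In the YES case, by (a) and (b), the prover can make all entries meet their upper thresholds. In the NO case, by (b) and induction on $j$, every message that passes the deterministic checks has an entry below its lower threshold. Once $k_1,\dots,k_r$ are known, one last question of the same form asks whether the final run of $A_r$ outputs $1$. By (ii), its answer is $b$.

\emph{The questions are in $C$.} Pad them to length $\poly(n,r,T,M)$. For $\NP$ and $\NEXP$, the prover attaches a proof for each entry. For the other classes, each pair of thresholds has gap $1/(12M)$, so its test can be amplified to error $1/(10rM)$. The prover supplies separate proof registers for each of the at most $rM$ entries. The verifier measures the classical part of the message and tests one entry at random. Completeness is at least $1-0.1/(rM)$ and soundness is at most $1-0.9/(rM)$, and we amplify once more. For $\QMA(2)$, the classical part is sent by the first prover, so measuring it leaves the two proofs unentangled.
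\end{proof}

\section{Query Graphs with Bounded Pathwidth}\label{sec:pw}

The technical core of the paper is a purely combinatorial statement.

\begin{theorem}\label{thm:rev}
On an $n$-node DAG of pathwidth less than $w$, every revision sequence for \textup{\textsc{Evaluate}} has length $2^{O(w+\log n)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pw} and Corollary~\ref{cor:log}]
Apply Lemma~\ref{lem:sim} to the single phase \textsc{Evaluate}, with $M=2^{O(w(n)+\log n)}$. For $w(n)=O(\log n)$ this gives membership in $\p^{C[\log]}$. Hardness holds already for stars~\cite[proof of Theorem 1.2]{GR22}, which have pathwidth $1$.
\end{proof}

\paragraph{Organization.} The rest of this section proves Theorem~\ref{thm:rev}. Sections~\ref{sec:rank} and~\ref{sec:flow} define the rank of a node and the flows at a point. Section~\ref{sec:potential} combines them into a potential. Section~\ref{sec:descent} carries out the descent.

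\paragraph{Intervals.} Fix a topological order; ``earlier'' always refers to it. List the events at which nodes enter and leave the bags of a path decomposition. This assigns to each node $v$ an integer interval $I_v=[a_v,b_v]\subseteq[1,2n]$ such that all $2n$ endpoints are distinct, adjacent nodes have intersecting intervals, and each set $B_p:=\{v:p\in I_v\}$ has at most $w$ elements. We say that $v$ \emph{meets} an interval $J$ if $I_v\cap J\ne\emptyset$, that $v$ is \emph{inside} $u$ if $I_v\subsetneq I_u$, and that $v$ \emph{spans} $u$ if $I_v\supseteq I_u$. Every node spans itself.

\paragraph{Times and frames.} Fix a revision sequence $q_1,\dots,q_m$ with $m\ge1$. For a \emph{time} $t\in[1,m+1]$, let $x_v^t$ and $z_v^t$ be the bit and the input of $v$ in $\textsc{Evaluate}^{\{q_1,\dots,q_{t-1}\}}$. Put $\tau(q_t):=t+1$, and $\tau(q):=\infty$ for all other queries. Then
\begin{equation}\label{eq:threshold}
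x_v^t=1\iff t\ge\tau(v,z_v^t).
\end{equation}
A \emph{frame} is a triple $\phi=(S,\W,\lambda)$. Here $S$ is a nonempty set of times, $\W$ is a partition of $[1,m+1]$ into intervals called \emph{windows}, and $\lambda\ge0$ is an integer such that each window contains at most $2^\lambda$ elements of $S$.

Let $t$ lie in the window $W$. A node $v$ is \emph{hot} at $t$ if $\min W<\tau(v,z_v^t)\le\max W$, and \emph{cold} otherwise. We use three immediate facts.
\begin{itemize}[noitemsep]
\item If $v$ is cold at $t$, then $x_v^t$ is determined by $W$ and $z_v^t$, by \eqref{eq:threshold}.
\item If $v$ is hot at $t$, then $z_v^t$ determines $W$, namely as the window containing $\tau(v,z_v^t)$.
\item A hot node stays hot when windows are merged.
\end{itemize}
A node $v$ is \emph{constant} in $\phi$ if $x_v^t$ is the same for all $t\in S$. It is \emph{settled} in $\phi$ if it is constant, or if it is cold at every $t\in S$. Passing from $S$ to a subset $S'$ has \emph{cost} $\log(|S|/|S'|)$. By the pigeonhole principle, a function of $t$ with at most $2^k$ values can be \emph{fixed} (made constant) at cost at most $k$.

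\subsection{The rank of a node}\label{sec:rank}

Let $\spn(u)$ be the number of nodes spanning $u$, and define
\[
\cov(u):=\min_{p\in I_u}\bigl|\{v\in B_p: v\text{ is not inside }u\}\bigr|,\qquad
\rk(u):=\spn(u)+\cov(u)-\log|I_u|.
\]
Thus $-\log(2n)\le\rk(u)\le2w$. For $v$ inside $u$, put $\gamma_u(v):=\rk(v)-\rk(u)$. In passing from $u$ to $v$, all three terms of the rank increase. The first two increase by at least $1$, on account of $v$ itself. Hence
\begin{equation}\label{eq:gamma}
\gamma_u(v)\ge2,\qquad \spn(v)-\spn(u)\le\gamma_u(v),\qquad |I_v|\ge2^{-\gamma_u(v)}|I_u|.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\gamma\ge1$ be an integer. Among the nodes $v$ inside $u$ with $\gamma_u(v)\le\gamma$, at most $2\gamma$ lie in any one $B_p$, and there are at most $4^\gamma$ in all.
\end{lemma}
\begin{proof}
Among the nodes of $B_p$ inside $u$, mark the $\gamma$ with the smallest left endpoints and the $\gamma$ with the largest right endpoints. Let $v$ be an unmarked one. Each point of $I_v$ lies in the intervals of $\gamma$ marked nodes that are not inside $v$. These nodes and $v$ itself are inside $u$, so $\cov(v)\ge\cov(u)+\gamma+1$ and $\gamma_u(v)>\gamma$. This proves the first claim. It follows that the intervals in question have total length at most $2\gamma|I_u|$. By \eqref{eq:gamma}, there are at most $2\gamma2^\gamma\le4^\gamma$ of them.
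\end{proof}

\subsection{Predictors and flows}\label{sec:flow}

We measure the information arriving at a point from the left by how hard it is to predict the bits there from the right.

\begin{definition}[Predictors]
Fix a frame $\phi=(S,\W,\lambda)$ and points $p\le p'$. A \emph{$(p,p')$-predictor} assigns a Boolean function to each $v\in B_p$. The arguments of this function are the window of $t$ and the bits $x_y^t$ of all nodes $y$ that are earlier than $v$ and meet $[p,\max(p',b_v)]$. The predictor \emph{succeeds} at $t$ if every one of its functions returns $x_v^t$.

A \emph{left predictor at $p$} is a $(p,p)$-predictor. The \emph{flow} $L_p(\phi)$ is defined by letting $2^{-L_p(\phi)}$ be the largest fraction of $S$ on which a left predictor at $p$ succeeds. \emph{Right predictors} and $R_p(\phi)$ are the mirror images, with $[a_v,p]$ in place of $[p,b_v]$ and the same topological order.
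\end{definition}

\noindent Constant predictors show that $0\le L_p\le w$. Merging windows cannot decrease $L_p$, and passing to a subset of $S$ decreases it by at most the cost. These facts, and all statements below, have mirror images for $R_p$.

\begin{lemma}\label{lem:persist}
Let $p\le p'$, and suppose that every node $y$ with $p<a_y\le p'$ is settled in $\phi$. Then every $(p,p')$-predictor succeeds on at most a $2^{-L_{p'}(\phi)}$ fraction of $S$. In particular, $L_p(\phi)\ge L_{p'}(\phi)$.
\end{lemma}
\begin{proof}
Given a $(p,p')$-predictor $\pi$, we build a left predictor at $p'$ that succeeds wherever $\pi$ does in $S$. To predict $v\in B_{p'}$, we are given the window and the bits of the earlier nodes meeting $[p',b_v]$. We guess, in topological order, the bits of the earlier nodes $y$ with $p\le b_y<p'$, and finally that of $y=v$. When $y$ is reached, every node earlier than $y$ that meets $[p,b_v]$ has a given or guessed bit.

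If $y\in B_p$, we apply its function from $\pi$, all of whose arguments are available. Otherwise $p<a_y\le p'$, so $y$ is settled. We then use its constant bit, or compute its bit as for a cold node from the window and its parents, which meet $I_y\subseteq[p,b_v]$. If $\pi$ succeeds at $t\in S$, all guesses are correct by induction. The last claim holds because a left predictor at $p$ is also a $(p,p')$-predictor.
\end{proof}

For a node $u$, partition $S$ into \emph{$u$-cells}: two times are in the same cell if they lie in the same window and give the same bit to every node meeting $I_u$. The next lemma bounds the size of the cells by the flows leaving $I_u$, and their number by the flows entering it.

\begin{lemma}\label{lem:cells}
Let $I_u=[a,b]$. Suppose that in $\phi=(S,\W,\lambda)$ every node meeting $I_u$ is settled and every node spanning $u$ is constant.
\begin{enumerate}[label=(\roman*)]
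\item At least half of $S$ lies in $u$-cells of size at most $16\cdot2^{\lambda-L_b(\phi)-R_a(\phi)}$.
\item Suppose that $L_a(S',\W,\lambda)\le\Lambda$ and $R_b(S',\W,\lambda)\le\Lambda'$ for all $S'\subseteq S$ with $|S'|\ge|S|/8$. Then at least three quarters of $S$ is covered by at most $64\cdot2^{\Lambda+\Lambda'}|\W|$ $u$-cells.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take the uniform distribution on $S$. For $v$ meeting $I_u$, let $P_v(t)$ be the conditional probability that $v$ has the bit $x_v^t$, given the window of $t$ and the bits at $t$ of the earlier nodes meeting $I_u$. Then $P_v(t)=1$ if $v$ spans $u$. The same holds if $v$ is inside $u$, because $v$ is settled and its parents meet $I_u$. Let $P_L(t)$ and $P_R(t)$ be the products of $P_v(t)$ over $B_a\setminus B_b$ and $B_b\setminus B_a$, respectively. By the chain rule, the cell of a time $t$ in window $W$ has size
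\[
|S\cap W|\,P_L(t)P_R(t)\le2^\lambda P_L(t)P_R(t).
\]
Choose a random $(a,b)$-predictor as follows. For each $v\in B_a\setminus B_b$ and each tuple of arguments that occurs in $S$, draw the prediction independently from the corresponding conditional distribution. Predict the nodes of $B_a\cap B_b$ by their constant bits. This predictor succeeds at $t$ with probability $P_L(t)$. By Lemma~\ref{lem:persist}, the average of $P_L$ over $S$ is at most $2^{-L_b(\phi)}$. Likewise the average of $P_R$ is at most $2^{-R_a(\phi)}$. By Markov's inequality, on at least half of $S$ neither exceeds four times its bound.

(ii) Choose left predictors at $a$ greedily. While at least $|S|/8$ times are uncovered, some predictor succeeds on at least $2^{-\Lambda}|S|/8$ of them. So $8\cdot2^\Lambda$ predictors cover seven eighths of $S$. Similarly, $8\cdot2^{\Lambda'}$ right predictors at $b$ do so.

It remains to show that two times $t,t'\in S$ are in the same cell if they share a window, a successful left predictor at $a$ and a successful right predictor at $b$. If not, let $v$ be the earliest node meeting $I_u$ on which they differ. It is not constant, so it does not span $u$. If $v\in B_a$, then $b_v<b$, so the left predictor has the same arguments for $v$ at both times, a contradiction. The case $v\in B_b$ is symmetric. Otherwise $v$ is inside $u$, is cold at both times, and has the same input and window at both. This is again a contradiction.
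\end{proof}

\subsection{The potential}\label{sec:potential}

Let $\eps\in(0,1)$ be a constant to be chosen in Section~\ref{sec:finish}. Until then, no constant, explicit or hidden, depends on $\eps$.

A frame $\phi'=(S',\W',\lambda')$ \emph{follows} $\phi=(S,\W,\lambda)$ if $S'\subseteq S$, the partition $\W'$ is obtained from $\W$ by merging windows, and $\lambda'\ge\lambda$. Their \emph{distance} is
\[
d(\phi,\phi'):=\log\frac{|S|}{|S'|}+\eps(\lambda'-\lambda).
\]
Distances are nonnegative and add along chains of frames.

\begin{definition}[States]
A \emph{state} is a pair $\sigma=(\phi,u)$ such that $u$ is hot at every time of $S$ and every node spanning $u$ is constant in $\phi$. Its \emph{potential} is
\[
U(\sigma):=61\rk(u)+L(\sigma)+R(\sigma),\qquad\text{where }L(\sigma):=\min_{p\in I_u}L_p(\phi),\quad R(\sigma):=\min_{p\in I_u}R_p(\phi).
\]
A state $\sigma'=(\phi',u')$ is \emph{below} $\sigma$ if $\phi'$ follows $\phi$ and $I_{u'}\subseteq I_u$. We then write $d(\sigma,\sigma'):=d(\phi,\phi')$. The state $\sigma$ is \emph{extremal} if $U(\sigma')-U(\sigma)\le d(\sigma,\sigma')$ for all $\sigma'$ below it.
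\end{definition}

\noindent All potentials lie in a range of length $O(w+\log n)$. For $\sigma'$ below $\sigma$, the basic properties of flows give
\begin{equation}\label{eq:loss}
L(\sigma')\ge L(\sigma)-d(\sigma,\sigma'),\qquad R(\sigma')\ge R(\sigma)-d(\sigma,\sigma').
\end{equation}
Below every state $\sigma$ there is an extremal state $\sigma^*$ with
\begin{equation}\label{eq:max}
U(\sigma^*)-U(\sigma)\ge d(\sigma,\sigma^*).
\end{equation}
Indeed, take $\sigma^*$ below $\sigma$ to maximize $U(\sigma^*)-d(\sigma,\sigma^*)$. The maximum exists because $U$ does not depend on $\lambda$, and the other data range over a finite set.

\begin{lemma}\label{lem:hot}
Let $\sigma=(\phi,u)$ be extremal, let $\phi'=(S',\W',\lambda')$ follow $\phi$ at distance $\Delta$, and put $\gamma:=\lceil\Delta\rceil+4$. For at least half of the times $t\in S'$, every node $v$ inside $u$ that is hot at $t$ with respect to $\W'$ has $\gamma_u(v)\le\gamma$.
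\end{lemma}
\begin{proof}
For $v$ inside $u$, let $S_v$ be the set of times in $S'$ at which $v$ is hot, and suppose it is nonempty. Pass to $S_v$ and fix the bits of the nodes that span $v$ but not $u$. By \eqref{eq:gamma}, we obtain a state with node $v$ at a distance
\[
\delta\le\Delta+\log(|S'|/|S_v|)+\gamma_u(v)
\]
from $\sigma$. Extremality and \eqref{eq:loss} give $61\gamma_u(v)-2\delta\le\delta$, so $\delta\ge4\gamma_u(v)$. Hence $|S_v|\le2^{\Delta-3\gamma_u(v)}|S'|$. Group the nodes by the integer $j$ with $j<\gamma_u(v)\le j+1$. By Lemma~\ref{lem:count},
\[
\sum_{v:\,\gamma_u(v)>\gamma}\frac{|S_v|}{|S'|}\le\sum_{j\ge\gamma}4^{j+1}2^{\Delta-3j}=2^{\Delta+3-\gamma}\le\frac12.\qedhere
\]
\end{proof}

\subsection{The descent}\label{sec:descent}

The descent maintains the following property, which limits the information available at any point of the current interval.

\begin{definition}[Flatness]
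Let $e\ge0$. A state $\sigma=(\phi,u)$ is \emph{$e$-flat} if the following hold for every $p\in I_u$ and every frame $\phi'=(S',\W',\lambda')$ following $\phi$, where $\Delta:=d(\phi,\phi')$.
\begin{enumerate}[label=(F\arabic*),noitemsep,leftmargin=3em]
\item $L_p(\phi')\le L(\sigma)+e+24\Delta$ and $R_p(\phi')\le R(\sigma)+e+24\Delta$.
\item By passing to a subset of $S'$ at cost at most $e+24\Delta$, one can make all nodes of $B_p$ settled with respect to $\W'$.
\end{enumerate}
\end{definition}

\noindent Every state is $w$-flat, since $|B_p|\le w$. Much better flatness comes from having a hot node on each side.

\begin{definition}[Flanking]
A state $\sigma_1=(\phi_1,u_1)$ below $\sigma=(\phi,u)$ is \emph{flanked in $\sigma$} if there are nodes $u^-,u^+$ inside $u$, both hot at every time of $\phi_1$, with $b_{u^-}<a_{u_1}$ and $b_{u_1}<a_{u^+}$.
\end{definition}

\noindent If $\sigma_1$ is flanked in $\sigma$, then so is every state below $\sigma_1$.

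\subsubsection{Step 1: Flanked states are flat}

\begin{lemma}\label{lem:flat}
If $\sigma$ is extremal and $\sigma_1$ is flanked in $\sigma$, then $\sigma_1$ is $(25\,d(\sigma,\sigma_1)+120)$-flat.
\end{lemma}
\begin{proof}
Write $\sigma=(\phi,u)$, $\sigma_1=(\phi_1,u_1)$ and $d_1:=d(\sigma,\sigma_1)$. Let $p\in I_{u_1}$, and let $\phi'=(S',\W',\lambda')$ follow $\phi_1$ at distance $\Delta$. Throughout, hotness refers to $\W'$. Put $\gamma:=\lceil d_1+\Delta\rceil+4$. By Lemma~\ref{lem:hot}, at cost $1$ we may assume that every node inside $u$ that is ever hot has $\gamma_u\le\gamma$. This applies in particular to $u^-$ and $u^+$.

\emph{Proof of (F2).} The nodes of $B_p$ are of four kinds.
\begin{itemize}[noitemsep]
\item Those spanning $u$ are constant.
\item Those inside $u$ with $\gamma_u>\gamma$ are always cold.
\item Those inside $u$ with $\gamma_u\le\gamma$ number at most $2\gamma$, by Lemma~\ref{lem:count}.
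\item Each remaining node contains $p$ and an endpoint of $I_u$ in its interval. It therefore spans $u^-$ or $u^+$, without spanning $u$. By \eqref{eq:gamma}, there are at most $2\gamma$ such nodes.
\end{itemize}
Fixing the bits of the last two kinds settles $B_p$. The total cost is at most $4\gamma+1\le4(d_1+\Delta)+21$, as required.

\emph{Proof of (F1).} Continue with the set of times just obtained. At each time, consider the hot nodes inside $u$ whose intervals lie strictly to the left of $p$. The node $u^-$ is one of them. Let $v$ be the one with the largest left endpoint. By Lemma~\ref{lem:count}, we can fix $v$ at cost $2\gamma$. At a further cost $\gamma$, we fix the bits of all nodes spanning $v$. This yields a state $\sigma''=(\phi'',v)$ below $\sigma$. The total cost since $S'$ is at most $7\gamma+1\le8\gamma$, and $d(\sigma,\sigma'')\le d_1+\Delta+7\gamma+1\le8\gamma$.

Every node $y$ with $a_v<a_y\le p$ is settled in $\phi''$. Indeed, either $y\in B_p$, or $y$ is inside $u$ and lies to the left of $p$, in which case it is always cold by the choice of $v$. Lemma~\ref{lem:persist} therefore applies between any point of $I_v$ and $p$, and gives
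\[
L(\sigma'')\ge L_p(\phi'')\ge L_p(\phi')-8\gamma.
\]
Also $R(\sigma'')\ge R(\sigma)-8\gamma$ by \eqref{eq:loss}, and $\rk(v)\ge\rk(u)$. Since $\sigma$ is extremal,
\[
L_p(\phi')-L(\sigma)-16\gamma\le U(\sigma'')-U(\sigma)\le8\gamma.
\]
Using $L(\sigma)\le L(\sigma_1)+d_1$ and $\gamma\le d_1+\Delta+5$, we get $L_p(\phi')\le L(\sigma_1)+25d_1+120+24\Delta$. The bound on $R_p$ is symmetric, with $u^+$ in place of $u^-$.
\end{proof}

\subsubsection{Step 2: Finding a flanked state}

\begin{lemma}\label{lem:descend}
There are absolute constants $c_1\ge1$ and $\eps_0>0$ such that the following holds for $\eps\le\eps_0$. Let $\sigma=((S,\W,\lambda),u)$ be extremal and $e$-flat, and put $h:=\lceil c_1(e+1)\rceil$. If $|S|\ge2^{\lambda+h}$, then some state $\sigma'$ is flanked in $\sigma$ and has $d(\sigma,\sigma')\le8\eps h+40$.
\end{lemma}
\begin{proof}
Merge consecutive windows greedily, keeping at most $2^{\lambda+h}$ elements of $S$ in each. Every window of the resulting partition $\W'$, except the last, has more than $2^{\lambda+h}-2^\lambda\ge2^{\lambda+h-1}$ elements of $S$. Hence
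\begin{equation}\label{eq:windows}
|\W'|\le3\cdot2^{-\lambda-h}|S|.
\end{equation}
The frame $(S,\W',\lambda+h)$ is at distance $\eps h$ from that of $\sigma$. Put $\gamma:=\lceil\eps h\rceil+4$. By Lemmas~\ref{lem:hot} and~\ref{lem:count}, at cost $1$ we may assume that all nodes inside $u$ that are ever hot with respect to $\W'$ belong to one set of at most $4^\gamma$ nodes, each with $\gamma_u\le\gamma$. At a further cost $1$, we may assume that one of the following two cases holds at all remaining times.

\emph{Case 1: three hot nodes inside $u$ have pairwise disjoint intervals.} Fix such a triple at cost $6\gamma$, and fix the bits of the nodes spanning the middle one at cost $\gamma$. The middle node gives a state that is flanked in $\sigma$. Its distance is at most $\eps h+2+7\gamma\le8\gamma\le8\eps h+40$.

\emph{Case 2: there is no such triple.} We show that this is impossible. At each time, two points $p_1,p_2\in I_u$ hit the intervals of all hot nodes inside $u$. To find them, twice take the smallest right endpoint of such an interval not yet hit, using $a_u$ if there is none. An interval missed by both points would complete a disjoint triple. There are at most $(4^\gamma+1)^2$ possible pairs, so we can fix the pair at cost $O(\gamma)$.

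Now apply (F2) at the four points $a_u,b_u,p_1,p_2$ in turn. Each application raises the current distance $\delta$ to at most $25\delta+e$. We reach a frame $\phi'=(S',\W',\lambda+h)$ at distance
\[
\Delta=O(e+\eps h+1)
\]
from that of $\sigma$. In $\phi'$, every node meeting $I_u$ is settled: its interval either contains one of the four points, or the node is inside $u$ and always cold. The same is then true in the frame $\phi^\circ:=(S',\W,\lambda)$, which has the finer windows.

The node $u$ is hot with respect to $\W$ at all times of $S'$, and its parents meet $I_u$. So the bits of the nodes meeting $I_u$ determine the window in $\W$. Consequently \emph{the $u$-cells of $\phi^\circ$ and of $\phi'$ are the same}. We bound their size using $\phi^\circ$, and their number using $\phi'$.

We have $L_{b_u}(\phi^\circ)\ge L(\sigma)-\Delta$ and $R_{a_u}(\phi^\circ)\ge R(\sigma)-\Delta$. By Lemma~\ref{lem:cells}(i), half of $S'$ lies in cells of size at most
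\[
16\cdot2^{\lambda-L(\sigma)-R(\sigma)+2\Delta}.
\]
By (F1), Lemma~\ref{lem:cells}(ii) applies to $\phi'$ with $\Lambda=L(\sigma)+e+24(\Delta+3)$ and $\Lambda'=R(\sigma)+e+24(\Delta+3)$. At least a quarter of $S'$ satisfies the conclusions of both parts. Multiplying the two bounds, the terms $L(\sigma)$ and $R(\sigma)$ cancel, and \eqref{eq:windows} gives
\[
2^{-\Delta-2}|S|\le\frac{|S'|}{4}\le|\W'|\cdot2^{\lambda+2e+50\Delta+154}\le3\cdot2^{-h+2e+50\Delta+154}|S|.
\]
Thus $h\le c(e+\eps h+1)$ for an absolute constant $c\ge1$. With $\eps_0:=1/(2c)$ and $c_1:=3c$, this contradicts the definition of $h$.
\end{proof}

\subsubsection{Step 3: Completing the Proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Start with the windows $\{1,2\},\{3,4\},\dots$, the odd times $t\le m$, and $\lambda=0$. At such a time $t$, the query $q_t$ is asked and has $\tau(q_t)=t+1$, so its node is hot. Fix this node, and then the bits of the nodes spanning it. We obtain a state $\sigma_0$ whose set of times $S_0$ satisfies $|S_0|\ge m/(2n2^w)$.

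Let $\sigma_1$ be an extremal state below $\sigma_0$ as in \eqref{eq:max}. It is $e_1$-flat for $e_1:=w$. Given an extremal $e_k$-flat state $\sigma_k$ with frame $(S_k,\W_k,\lambda_k)$, put $h_k:=\lceil c_1(e_k+1)\rceil$. If $|S_k|<2^{\lambda_k+h_k}$, stop. Otherwise, let $\sigma_k'$ be the flanked state from Lemma~\ref{lem:descend}, and let $\sigma_{k+1}$ be an extremal state below $\sigma_k'$ as in \eqref{eq:max}. Write
\[
d_k':=d(\sigma_k,\sigma_k')\le8\eps h_k+40,\qquad d_k:=d(\sigma_k,\sigma_{k+1}).
\]
The state $\sigma_{k+1}$ is also flanked in $\sigma_k$. By Lemma~\ref{lem:flat}, it is $e_{k+1}$-flat for $e_{k+1}:=25d_k+120$. Thus $h_{k+1}\le c_2(d_k+1)$ for an absolute constant $c_2$. We now choose $\eps:=\min(\eps_0,1/(48c_2))$.

The interval of the current node shrinks at each step, so the process stops at some $\sigma_\ell$. From $\sigma_k$ to $\sigma_k'$ the rank rises by at least $2$. By \eqref{eq:loss} and \eqref{eq:max},
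\[
U(\sigma_{k+1})-U(\sigma_k)\ge(122-2d_k')+(d_k-d_k')\ge d_k+2-24\eps h_k.
\]
Here $h_1=O(w)$, and $24\eps h_{k+1}\le(d_k+1)/2$ for all $k$. Summing over $k$, and applying \eqref{eq:max} to the step from $\sigma_0$ to $\sigma_1$, we find
\[
U(\sigma_\ell)-U(\sigma_0)\ge\tfrac12D-O(w),\qquad\text{where }D:=d(\sigma_0,\sigma_\ell).
\]
The left side is $O(w+\log n)$, and hence so is $D$. By the definition of distance, $\lambda_\ell\le D/\eps$ and $\log|S_0|\le\log|S_\ell|+D$. Moreover, $h_\ell=O(w+D)$. The stopping condition now gives
\[
\log\frac{m}{2n2^w}\le\log|S_0|<\lambda_\ell+h_\ell+D=O(w+\log n).\qedhere
\]
\end{proof}

\section{Query Graphs with Bounded Separator Number}

We now use Lemma~\ref{lem:sim} with several phases, and then prove the matching hardness result.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
By Lemma~\ref{lem:decomp}, compute a rooted binary tree decomposition of depth $O(\log n)$ whose bags $X_\nu$ have size at most $b=O(s(n))$. Let $X_\nu^\uparrow$ be the intersection of $X_\nu$ with its parent bag (empty at the root). Let $V_\nu$ be the union of the bags in the subtree of $\nu$. We say that $\nu$ \emph{owns} the nodes of $X_\nu\setminus X_\nu^\uparrow$. Each node has exactly one owner. The set $V_\nu\setminus X_\nu^\uparrow$ consists of the nodes owned in the subtree of $\nu$, and all their parents lie in $V_\nu$.

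\emph{Tables.} Fix a set $Y$ of queries to be answered $1$. The \emph{table} of $\nu$ lists, for each assignment of bits to $X_\nu^\uparrow$, the resulting evaluation of $V_\nu\setminus X_\nu^\uparrow$. The table of the root is the evaluation of $G$.

We compute the table of $\nu$ from those of its children. For each $\eta\in\{0,1\}^{X_\nu}$, the children's tables extend $\eta$ to $V_\nu$. This determines an input $z$ for each node $v$ owned by $\nu$, and we ask $(v,z)$. We keep $\eta$ if all answers agree with it. The assignments kept are exactly those whose extensions satisfy the evaluation rule at every node of $V_\nu\setminus X_\nu^\uparrow$. As $G$ is acyclic, exactly one is kept for each assignment to $X_\nu^\uparrow$, and it gives the table entry. At most $b2^b$ queries are asked at $\nu$.

\emph{Phases.} Put $k:=\lceil(\log n)/b\rceil$. Process the tree from the deepest level upward, $k$ levels per phase, passing on $G$ and all tables computed so far. There are $r=O(1+(\log n)/k)$ phases, each taking time $2^{O(b)}\poly(n)$. All queries of a given node are asked in one phase. So valid sets for the separate phases combine into a single valid set $Y$, and condition (ii) of Lemma~\ref{lem:sim} holds.

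\emph{Revisions.} Fix a revision sequence for one phase. Let $m_\nu$ be the number of its entries whose nodes are owned in the subtree of $\nu$. This is $0$ for bags handled in earlier phases. The list of queries asked at $\nu$ can change only when an entry owned by a proper descendant of $\nu$ is appended. With $\mu$ ranging over the at most two children of $\nu$, we get
\[
m_\nu+1\le(1+b2^b)\Bigl(1+\sum_\mu m_\mu\Bigr).
\]
Over the $k$ levels of the phase, this yields $m_\nu+1\le(2+b2^{b+1})^k=2^{O(bk)}$. There are $\poly(n)$ bags, and $\log n\le bk\le b+\log n$. Hence Lemma~\ref{lem:sim} applies with $M=2^{O(bk)}=2^{O(b)}\poly(n)$. The number of oracle queries is $O(r\,bk)=O(b\log n)$.
\end{proof}

\subsection{Query Graphs of Bounded Depth}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Group the nodes by the length of the longest directed path ending in them, and evaluate one group per phase. Within a phase there are at most $n$ queries, and they are determined by the input of the phase. Apply Lemma~\ref{lem:sim} with $r=O(d(n))$ and $M=n+1$.
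\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership for $s(n)=O(\log n)$ follows from Theorem~\ref{thm:sep}. For hardness, take a $\p^{\NP[s\log]}$ machine and an input of length $N$. After padding, the machine asks exactly $h$ consecutive groups of $s(N)$ queries, where $1+\log N\le h=O(\log N)$.

Let $\mathcal T_j$ be the binomial tree whose root has \emph{type} $j$ and whose subtrees are $\mathcal T_1,\dots,\mathcal T_{j-1}$. It has $2^{j-1}$ vertices. Replace each vertex of $\mathcal T_h$ by a block of $s(N)$ nodes. The $i$th node of a block reads the first $i-1$ nodes of that block and all nodes of the child blocks. In a block of type $j$, its verifier treats these bits as the oracle answers received so far, computes the machine's $i$th query of group $j$, and verifies that query. By induction on $j$, every block of type $j$ evaluates to the true answers for group $j$. Finally, add a sink that reads the root block and its child blocks, and computes the machine's output.

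The graph has $n=s(N)2^{h-1}+1$ nodes, so $N\le n\le\poly(N)$. Form one bag from each block, its parent block (if any) and the sink. This is a tree decomposition of width at most $2s(N)\le2s(n)$. The separator number is therefore at most $2s(n)$.
\end{proof}

\end{document}
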